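\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{question}{Question}

\DeclareMathOperator{\rk}{rk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HFL}{\widehat{HFL}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Mo}{\widehat{\mathcal{M}}}

\title{Links of small knot Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an $l$-component link with $m$ nontrivial components has knot Floer homology of rank at least $2^{l-1+\lceil m/2\rceil}$, and we determine when equality holds. For every $l$ we also classify the links realizing the five smallest ranks. Both results rest on a lower bound for nonsplit links, which is the optimal $4^{l-1}$ for $l\le 6$ and exceeds $3^l$ for $l\geq 7$.
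\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology \cite{OSknot,Ras} recognizes a number of links even after all of its gradings are forgotten. For a link $L\subseteq S^3$, write $\rk(L)$ for the dimension of $\widehat{HFK}(L)$ over $\FF=\ZZ/2\ZZ$. This number detects the unknot \cite{OSgenus} and the trefoils \cite{HW}. Among $l$-component links its smallest value is $2^{l-1}$, which Ni \cite{Ni} showed is attained only by the unlink. Kim \cite{Kim} proved that the next value is $2^l$, attained only by the split union of the Hopf link $H$ and an unlink. Since then, Binns and Dey \cite{BD} have classified the multi-component links of rank at most $8$, and Binns \cite{Bin} has determined when deleting a component exactly halves the rank. To our knowledge, no lower bound for nonsplit links growing faster than $2^l$ was known.

In this paper we extend Kim's theorem to an optimal bound involving any number of linked or knotted components. A component is \emph{trivial} if it is a split unknot. Links are classified without regard to orientation.

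\begin{Thm}\label{thm:main}
Let $L$ be an $l$-component link with exactly $m$ nontrivial components. Then
\[
\rk(L)\geq 2^{\,l-1+\lceil m/2\rceil}.
\]
Equality holds if and only if $L$ is a split union of unknots, Hopf links, and at most one copy of $H\# H$.
\end{Thm}

The bound is therefore attained for all $l$ and all $m\neq 1$. It is convenient to normalize the rank by setting
\[
\rho(L)=\rk(L)/2^{l-1},
\]
which is unchanged by adding trivial components. The theorems of Ni and Kim are the first two columns of the following classification.

\begin{Thm}\label{thm:five}
A link satisfies $\rho(L)<5$ if and only if, up to adding trivial components, it appears in the table below.
\[
\begin{array}{c|c|c|c|c|c}
\rho & 1&2&3&4&9/2\\ \hline
L&\text{unknot}&H&T(2,\pm3)&T(2,\pm4),\ H\sqcup H,\ H\# H&T(3,\pm3)
\end{array}
\]
In particular, for every $l\geq3$, the third, fourth, fifth and sixth smallest ranks of $l$-component links are $3\cdot2^{l-1}$, $2^{l+1}$, $9\cdot 2^{l-2}$ and $5\cdot 2^{l-1}$.
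\end{Thm}

The same pattern persists arbitrarily far.

\begin{Cor}\label{cor:stable}
For every $k$ there is a number $\rho_k$ such that the $k$-th smallest rank of $l$-component links is $\rho_k2^{l-1}$ for all sufficiently large $l$.
\end{Cor}

Since $\rho$ is multiplicative under split union, these are really statements about nonsplit links, among which we count knots. Most of our work goes into showing that the rank of a nonsplit link is exponentially larger than that of the unlink.

\begin{Thm}\label{thm:nonsplit}
Let $L$ be a nonsplit $l$-component link.
\begin{enumerate}
\item If $l\leq 6$, then $\rk(L)\geq 4^{l-1}$.
\item If $l\geq7$, then $\rk(L)\geq 4\cdot 3^{l-1}-(l+2)2^{l-1}>3^l$.
\end{enumerate}
\end{Thm}

A connected sum of $l-1$ Hopf links has rank $4^{l-1}$, so part (1) is optimal. We expect $4^{l-1}$ to be a lower bound for every $l$, but we have not been able to prove this; see Section \ref{sec:question}.

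The key idea is to twist the coefficients around the boundary tori of the link exterior, one component at a time. The differential of the full link Floer complex then squares to $cUV$, where $c$ is the twisting parameter and $U,V$ record the two basepoints of the component. An elementary lemma on matrices with square $cUV$ shows that the rank of $L$ bounds the \emph{sum} of two quantities: a twisted rank of $L$, and the contribution of the sublink obtained by deleting the component. Iterating this inequality gives the factor $3$ per component, as long as deleting a component keeps the link nonsplit. Call $L_i$ a \emph{cut component} of a nonsplit link $L$ if $L\setminus L_i$ is split. Such components are handled by a separate estimate.

\begin{Prop}\label{prop:cut}
If a nonsplit link $L$ has $l\geq2$ components, $k$ of which are cut components, then $\rk(L)\geq 2^{l+k}$. In particular, a nontrivial Brunnian link with $l\geq3$ components has rank at least $4^l$.
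\end{Prop}

Several ingredients have precedents. Twisted coefficients were used to detect essential spheres in \cite{Nisphere} and split links in \cite{Kim}, and local coefficients are applied to rank inequalities in instanton homology in \cite{LXZ}. The basepoint actions we use are due to Sarkar \cite{Sar} and Zemke \cite{Zem}; related Clifford module structures and tensor factorizations appear in \cite{BLS,BL}. The group $\HH(L)$ of Section \ref{sec:action} is a Heegaard Floer analog of Wang's monopole Floer homology of manifolds with toroidal boundary \cite{Wan}. Counting vertices of the link Floer polytope is the method of \cite{Kim}, and decomposing along annuli found from the Thurston norm is the method of \cite{BDcable}.

Section \ref{sec:prelim} collects background. In Section \ref{sec:action} we study the twisted complex and prove the rank inequality described above. Section \ref{sec:shape} relates the twisted groups to the Thurston norm and proves Proposition \ref{prop:cut} and the first part of Theorem \ref{thm:nonsplit}. The second part is proved in Section \ref{sec:nonsplit}, and the remaining results in Section \ref{sec:class}. Section \ref{sec:question} discusses what is left open.

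\section{Preliminary}\label{sec:prelim}

We assume familiarity with link Floer homology \cite{OSlink} and sutured Floer homology \cite{Jdisc,Jdec}. All coefficient fields have characteristic $2$.

For $L=L_1\cup\dots\cup L_l$, let $M$ be the exterior, $T_i$ the boundary torus around $L_i$, and $\mu_i,\lambda_i$ its meridian and longitude. We use the $\mu_i$ as a basis of $H_1(M;\RR)=\RR^l$, with dual basis $\mu_i^*$. Linking numbers are denoted by $\ell_{ij}$ and the Thurston norm by $x$. If $L$ is nonsplit and $l\geq2$, then $M$ is irreducible and $\partial M$ is incompressible.

\subsection{Properties of link Floer homology}

The group $\HFL(L)$ has dimension $\rk(L)$. It is the sutured Floer homology of $M$ with two meridional sutures on each $T_i$. It carries an Alexander grading, valued in a coset of $\ZZ^l\subseteq\RR^l$, and a Maslov grading, of which we need only the parity. Let $P(L)$ be the convex hull of its support. Let $Q(L)$ be half of the dual Thurston polytope, so that $Q(L)=-Q(L)$ and $\max_{Q(L)}\psi=x(\psi)/2$ for all $\psi\in H^1(M;\RR)$.

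\begin{thm}[\cite{OSlink,OSnorm}]\label{thm:basic}\
\begin{enumerate}
\item $\rho(L\sqcup L')=\rho(L\# L')=\rho(L)\rho(L')$.
\item For $l\geq2$, the graded Euler characteristic of $\HFL(L)$ is
\[
\pm\Delta_L\cdot\prod_i\bigl(t_i^{1/2}-t_i^{-1/2}\bigr),
\]
where $\Delta_L$ is the symmetrized multivariable Alexander polynomial.
\item If $L$ has no trivial components, then $P(L)=Q(L)+[-\frac12,\frac12]^l$.
\end{enumerate}
\end{thm}

The rank is odd for knots and even for all other links. We take the classification for one and two components as known.

\begin{thm}[\cite{OSgenus,HW,Kim,BD}]\label{thm:known}
A knot with $\rho<5$ is the unknot $(\rho=1)$ or a trefoil $(\rho=3)$. A nonsplit two-component link with $\rho<5$ is $H$ $(\rho=2)$ or $T(2,\pm4)$ $(\rho=4)$.
\end{thm}

We also use the following classical properties of $\Delta_L$ for $l\geq2$ \cite{Tor,Hil}. Here $\doteq$ is equality up to a signed monomial.
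\begin{itemize}
\item $\Delta_L(t_1^{-1},\dots,t_l^{-1})=(-1)^l\Delta_L(t_1,\dots,t_l)$.
\item (Torres formulas.) If $l=2$, then $|\Delta_L(1,1)|=|\ell_{12}|$. If $l=3$, then $\Delta_L(t_1,t_2,1)\doteq(t_1^{\ell_{13}}t_2^{\ell_{23}}-1)\Delta_{L_1\cup L_2}(t_1,t_2)$.
\item Up to a monomial, $\Delta_L\in I^{l-2}$, where $I=(t_1-1,\dots,t_l-1)$. Indeed, the first elementary ideal is $\Delta_L\cdot I$, and it lies in $I^{l-1}$ because the Alexander module specializes to $\ZZ^l$ at $(1,\dots,1)$.
\end{itemize}

\subsection{Twisted coefficients}

Let $(Y,\gamma)$ be a balanced sutured manifold with an admissible Heegaard diagram. The periodic domains form a direct summand of the free abelian group generated by the regions, and this summand is identified with $H_2(Y)$. Fix a projection $\pi$ onto it. Given a field $\KK$ and a character $\theta:H_2(Y)\to\KK^\times$, put $\theta(D)=\theta(\pi D)$ for every domain $D$. Weighting each holomorphic disk by the value of $\theta$ on its domain gives a complex over $\KK$, with homology $SFH(Y,\gamma;\theta)$.

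This complex is a specialization of the totally twisted complex over $\FF[H_2(Y)]$, so its homology depends only on $(Y,\gamma)$ and $\theta$; see \cite[Section 8]{OSprop}, \cite[Section 3.2]{Kim} and \cite[Section 4]{AL}. Twisting affects neither the gradings of the generators nor the Euler characteristic.

For a link exterior we write $\HFL(L;\theta)$. The group $H_2(M)$ is generated by the $[T_i]$ with the single relation $\sum[T_i]=0$. Thus $\theta$ amounts to a tuple of values $\theta_i=\theta([T_i])$ with $\prod\theta_i=1$.

\begin{defi}
Let $S$ be a nonempty sublink of $L$. A character $\theta$ is \emph{generic on $S$} if $\theta_i=1$ for $L_i\not\subseteq S$, and the remaining values, with any one of them omitted, are algebraically independent over $\FF$. For such $\theta$, set
\[
r(L,S)=\dim\HFL(L;\theta).
\]
\end{defi}

If $S$ is a single component, then $\theta$ is trivial and $r(L,S)=\rk(L)$. Specializing variables cannot increase the rank of a matrix, so
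\begin{equation}\label{eq:semi}
\rk(L)\geq r(L,S)\geq r(L,L),
\end{equation}
and the same inequalities hold in each Alexander grading.

\begin{lm}\label{lm:sphere}
Let $(Y,\gamma)$ be the connected sum of $(Y_1,\gamma_1)$ and $(Y_2,\gamma_2)$ along a sphere $Z$. If $\theta([Z])\neq1$, then $SFH(Y,\gamma;\theta)=0$. If $\theta([Z])=1$, then
\[
SFH(Y,\gamma;\theta)\cong SFH(Y_1,\gamma_1;\theta)\otimes SFH(Y_2,\gamma_2;\theta)\otimes\KK^2 .
\]
\end{lm}

\begin{proof}
As in \cite[Proposition 9.15]{Jdisc}, join diagrams of the summands by a neck attached in regions meeting the boundary, and add an $\alpha$ curve and a $\beta$ curve around the neck which cross twice. The complex is the tensor product of the complexes of the summands with a complex on two generators. The differential of the latter counts two bigons whose difference represents $\pm[Z]$, so it is a unit times $1+\theta([Z])$.
\end{proof}

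A splitting sphere is homologous to the sum of a proper nonempty subset of the $T_i$. Hence $r(L,L)=0$ whenever $L$ is split.

\subsection{Surface decompositions}

\begin{thm}[{\cite[Theorems 1.3 and 1.4]{Jdec}, \cite[Section 4]{AL}}]\label{thm:dec}
Let $(Y,\gamma)\rightsquigarrow(Y',\gamma')$ be a decomposition of balanced sutured manifolds along a surface $F$ with no closed components. Suppose that, for each component $R$ of $R(\gamma)$, the closed curves of $F\cap R$ are parallel, coherently oriented and nonzero in $H_1(R)$. Then, for every character $\theta$, the group $SFH(Y',\gamma';\theta|_{H_2(Y')})$ is isomorphic to the summand of $SFH(Y,\gamma;\theta)$ in the $\mathrm{Spin}^c$ structures which are outer with respect to $F$.

If $(Y,\gamma)$ is taut, then $SFH(Y,\gamma;\theta)\neq0$ for every $\theta$.
\end{thm}

The untwisted statement is due to Juh\'asz, and the twisted version is given by Alishahi and Lipshitz \cite[Proposition 4.14]{AL}. It can also be read off from Juh\'asz's proof. His isomorphism matches the bigons and rectangles of two nice diagrams under a map of Heegaard surfaces inducing $H_2(Y')\to H_2(Y)$, so it respects the weights. The last assertion follows by applying the first along a hierarchy \cite[Theorem 8.2]{Jdec}, which ends in a product.

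Now let $L$ be nonsplit with $l\geq2$. Every nonzero $\psi\in H^1(M;\ZZ)$ is dual to an incompressible norm-minimizing surface with no closed components, whose boundary on each $T_i$ consists of coherently oriented essential curves. To obtain one, cap off boundary curves, compress, and discard the closed components, which vanish in $H_2(M,\partial M)$. We call such a surface \emph{minimal}. Write $\HFL(L;\theta)_\psi$ for the summand supported on the face of $P(L)$ where $\psi$ is maximal.

\begin{prop}\label{prop:face}
Let $L$ be nonsplit with $l\geq2$, and let $\theta$ be generic on some sublink.
\begin{enumerate}
\item Suppose that $F$ is dual to $\psi$, satisfies the hypothesis of Theorem \ref{thm:dec}, and decomposes the sutured exterior into a taut manifold $(M',\gamma')$. Then $\HFL(L;\theta)_\psi\cong SFH(M',\gamma';\theta|_{H_2(M')})$.
\item The convex hull of the support of $\HFL(L;\theta)$ is $P(L)$.
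\end{enumerate}
\end{prop}

\begin{proof}
By Juh\'asz's adjunction inequality and decomposition formula \cite[Section 4]{Jpoly}, the outer $\mathrm{Spin}^c$ structures in the support of $\HFL(L)$ are exactly those on an extremal face of $P(L)$ for $\psi$. We fix the sign in the duality so that this is the maximal face. The twisted support is contained in the untwisted one by \eqref{eq:semi}, so (1) follows from Theorem \ref{thm:dec}.

Given a vertex of $P(L)$, choose an integral $\psi$ which is maximal only there and has $\psi(\mu_i)\neq0$ for all $i$. Let $F$ be a minimal surface dual to $\psi$, meeting the sutures minimally. Then $F\cap R(\gamma)$ consists of arcs. After decomposing, each annulus of $\partial M\setminus\partial F$ contains a single suture, parallel to its core, so $R_\pm(\gamma')$ are copies of $F$. Thus $(M',\gamma')$ is taut, and the twisted group at the vertex is nonzero by (1) and Theorem \ref{thm:dec}.
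\end{proof}

\begin{lm}\label{lm:null}
Let $L$ be nonsplit with $l\geq2$. If $\psi\neq0$ is integral and $x(\psi)=0$, then every component of a minimal surface dual to $\psi$ is an annulus joining two different boundary tori.
\end{lm}

\begin{proof}
There are no disk components, since $\partial M$ is incompressible, so all components are annuli. Suppose one of them had both boundary curves on $T_i$. These are coherently oriented, so its union with an annulus in $T_i$ would be a Klein bottle embedded in $S^3$, which is impossible.
\end{proof}

\section{Basepoint actions and a rank inequality}\label{sec:action}

Throughout this section $l\geq2$.

\subsection{Basepoint actions}

Choose an admissible diagram $(\Sigma,\bm\alpha,\bm\beta,\mathbf w,\mathbf z)$ for $L$ with one pair of basepoints $w_i,z_i$ on each component. Let $A_i$ and $B_i$ be the components of $\Sigma\setminus\bm\alpha$ and $\Sigma\setminus\bm\beta$ containing $w_i$ and $z_i$. The periodic domain $A_i-B_i$ represents $[T_i]$, up to a sign independent of $i$ which we take to be positive. Over $\KK[[U_1,V_1,\dots,U_l,V_l]]$, define
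\[
\partial\mathbf x=\sum_{\mathbf y}\sum_{\substack{\phi\in\pi_2(\mathbf x,\mathbf y)\\ \mu(\phi)=1}}\#\Mo(\phi)\,\theta(\phi)\prod_iU_i^{n_{w_i}(\phi)}V_i^{n_{z_i}(\phi)}\,\mathbf y .
\]
In the ends of the index two moduli spaces, the only contributions other than broken disks are boundary degenerations with domain $A_i$ or $B_i$. Each of these is counted once modulo $2$ \cite[Theorem 5.5]{OSlink}; see also \cite{Zem}. The count is made one homotopy class at a time, and the weights are multiplicative. Therefore
\begin{equation}\label{eq:curv}
\partial^2=\sum_ic_iU_iV_i,\qquad c_i=\theta(A_i)+\theta(B_i)=\theta(B_i)(1+\theta_i).
\end{equation}

The constant term of $\partial$ is the differential computing $\HFL(L;\theta)$. Let $\Phi_i$ and $\Psi_i$ be the coefficients of $U_i$ and $V_i$. They reverse parity and shift the Alexander grading by $\mu_i$ and $-\mu_i$, respectively. The linear terms of \eqref{eq:curv} say that they are chain maps. The quadratic terms say that, on $\HFL(L;\theta)$,
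\begin{equation}\label{eq:cliff}
\Phi_i^2=\Psi_i^2=0,\qquad \Phi_i\Psi_i+\Psi_i\Phi_i=c_i,
\end{equation}
and that maps with different indices commute.

Let $W_i$ be a two-dimensional space with generators of opposite parity in Alexander gradings $\pm\mu_i/2$.

\begin{lm}\label{lm:factor}
If $\theta_i\neq1$ for all $i\in J$, then $\HFL(L;\theta)\cong G\otimes\bigotimes_{i\in J}W_i$ for some graded vector space $G$.
\end{lm}

\begin{proof}
For $i\in J$ we have $c_i\neq0$. By \eqref{eq:cliff}, every $v$ equals $c_i^{-1}(\Phi_i\Psi_iv+\Psi_i\Phi_iv)$, and $\Phi_i\Psi_i=c_i$ on $\ker\Phi_i$. So $\Psi_i$ is injective on $\ker\Phi_i$, and the homology is $\ker\Phi_i\oplus\Psi_i(\ker\Phi_i)$. The maps with other indices preserve $\ker\Phi_i$, so we can repeat the argument inside it.
\end{proof}

\begin{defi}
For $\theta$ generic on $L$, define the graded vector space $\HH(L)$, up to isomorphism, by $\HFL(L;\theta)\cong\HH(L)\otimes W_1\otimes\dots\otimes W_l$. Put $h(L)=\dim\HH(L)$.
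\end{defi}

\begin{cor}\label{cor:H}
We have $\rk(L)\geq r(L,L)=2^lh(L)$, and the graded Euler characteristic of $\HH(L)$ is $\pm\Delta_L$. If $L$ is nonsplit, the convex hull of the support of $\HH(L)$ is $Q(L)$. In particular, $h(L)$ is then at least the number of vertices of $Q(L)$.
\end{cor}

\begin{proof}
Combine \eqref{eq:semi}, Theorem \ref{thm:basic} and Proposition \ref{prop:face}(2). Tensoring with the $W_i$ adds the cube $[-\frac12,\frac12]^l$ to the convex hull, and Minkowski addition of convex polytopes is cancellative.
\end{proof}

\subsection{The rank inequality}

Suppose that $\theta_i=1$. Forgetting either $w_i$ or $z_i$ gives a diagram for the exterior of $L\setminus L_i$ with a ball removed. The periodic domains are unchanged, and $A_i-B_i$ now represents the boundary sphere. By Lemma \ref{lm:sphere}, the resulting complex has homology
\begin{equation}\label{eq:forget}
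\HFL(L\setminus L_i;\theta)\otimes\KK^2 .
\end{equation}
We compare these two complexes with a third, in which $\theta_i$ is deformed away from $1$.

\begin{lm}\label{lm:xyz}
Let $N$ be a finitely generated free $\ZZ/2$-graded module over $\KK[[X,Y,Z]]$, with an odd endomorphism $d$ such that $d^2=XYZ$. Let $r_0$ be the dimension of the homology obtained by setting $X=Y=Z=0$. Let $r_X$ be the dimension over $\KK((X))$ of the homology obtained by setting $Y=Z=0$ and inverting $X$, and define $r_Y,r_Z$ similarly. Then
\[
r_X+r_Y+r_Z\leq2r_0 .
\]
\end{lm}

\begin{proof}
Suppose that some matrix entry of $d$ is a unit. After changing bases, one of the two blocks of $d$ has the form $\mathrm{diag}(1,d')$. The equation $d^2=XYZ$ forces the other to have the form $\mathrm{diag}(XYZ,d'')$. The summand of rank two which splits off is acyclic in all four specializations, so we may discard it. Hence we may assume that $d$ has no constant term, and that $N$ has rank $r_0$.

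Write $d_m$ for the coefficient of a monomial $m$ in $d$. The coefficient of $XYZ$ in $d^2$ gives
\[
\mathrm{id}=(d_Xd_{YZ}+d_{YZ}d_X)+(d_Yd_{XZ}+d_{XZ}d_Y)+(d_Zd_{XY}+d_{XY}d_Z).
\]
Taking ranks, $r_0\leq2(\rk d_X+\rk d_Y+\rk d_Z)$. When $Y=Z=0$ we have $d=X(d_X+O(X))$, whose rank over $\KK((X))$ is at least $\rk d_X$. So $r_X\leq r_0-2\rk d_X$, and likewise for $Y$ and $Z$. Adding these gives $r_X+r_Y+r_Z\leq3r_0-r_0$.
\end{proof}

\begin{rmk}
The lemma was suggested by two known pictures: matrix factorizations of $XYZ$ correspond to curves in a pair of pants \cite{AAEKO}, and a torus boundary component gives rise to immersed curves \cite{HRW}. The proof uses neither.
\end{rmk}

\begin{prop}\label{prop:three}
Let $S$ be a nonempty sublink of $L$, and let $L_i$ be a component not in $S$. Then
\[
r(L,S)\geq\tfrac12\,r(L,S\cup L_i)+2\,r(L\setminus L_i,S).
\]
\end{prop}

\begin{proof}
Let $\theta$ be generic on $S$, and choose $L_j\subseteq S$. Define a character $\theta'$ with values in $\KK[[c]]^\times$ by
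\[
\theta'_i=1+c,\qquad\theta'_j=\theta_j/(1+c),\qquad\theta'_k=\theta_k\quad(k\neq i,j).
\]
Form $\partial$ using $\theta'$, and set $U_k=V_k=0$ for $k\neq i$. By \eqref{eq:curv}, $\partial^2$ is a unit of $\KK[[c]]$ times $cU_iV_i$. After absorbing this unit into $U_i$, we may apply Lemma \ref{lm:xyz} with $(X,Y,Z)=(c,U_i,V_i)$.

At the origin we recover $\theta$, so $r_0=r(L,S)$. Over $\KK((c))$ the character $\theta'$ is generic on $S\cup L_i$, so $r_X=r(L,S\cup L_i)$. Now set $c=V_i=0$ and invert $U_i$. For a disk from $\mathbf x$ to $\mathbf y$ avoiding $z_i$, the multiplicity at $w_i$ is the difference of the $i$-th Alexander gradings of $\mathbf y$ and $\mathbf x$. So rescaling the generators by powers of $U_i$ removes this variable from the differential, leaving the complex in which $w_i$ is forgotten. By \eqref{eq:forget}, $r_Y=2r(L\setminus L_i,S)$. The same holds for $r_Z$.
\end{proof}

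\begin{rmk}
If $L$ is nonsplit, taking $S$ to be one component and using \eqref{eq:semi} and Corollary \ref{cor:H} gives $\rk(L)\geq2\rk(L\setminus L_i)+2^{l-1}$. Kim \cite{Kim} asked when $\rk(L)=2\rk(L\setminus L_i)$, and Binns \cite{Bin} showed that $L_i$ must then be trivial. The inequality above is a quantitative form of this answer.
\end{rmk}

\section{Shape of the dual Thurston polytope}\label{sec:shape}

In this section $L$ is nonsplit and $l\geq2$. We bound $h(L)$ from below in two ways.

\subsection{Cut components}

\begin{lm}\label{lm:wall}
Let $L_i$ be a cut component. If $\psi(\mu_i)=0$, then $\psi$ does not attain its maximum on $Q(L)$ at a single point.
\end{lm}

\begin{proof}
Suppose that it does. This is an open condition, so we may assume that $\psi(\mu_j)\neq0$ for all $j\neq i$. Then $\psi$ is maximal on $P(L)=Q(L)+[-\frac12,\frac12]^l$ exactly along an edge $[a,a+\mu_i]$. The line $a+\RR\mu_i$ meets $P(L)$ only in this edge.

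Let $\theta$ be generic on $L\setminus L_i$. By Proposition \ref{prop:face}(2), the part of $\HFL(L;\theta)$ on this line consists of two nonzero groups, $G_0$ in grading $a$ and $G_1$ in grading $a+\mu_i$.

As $L\setminus L_i$ is split, the group \eqref{eq:forget} vanishes. The complex in which $w_i$ is forgotten is a direct sum over the lines parallel to $\mu_i$, and it is filtered by the $i$-th Alexander grading. On our line, the spectral sequence has first page $G_0\oplus G_1$ with differential $\Phi_i$, and there is no room for later differentials. Hence $\Phi_i:G_0\to G_1$ is an isomorphism. Forgetting $z_i$ instead shows that $\Psi_i:G_1\to G_0$ is an isomorphism.

Since $\Psi_i$ vanishes on $G_0$, the map $\Phi_i\Psi_i+\Psi_i\Phi_i$ is an automorphism of $G_0\neq 0$. This contradicts \eqref{eq:cliff}, because $\theta_i=1$ and so $c_i=0$.
\end{proof}

\begin{prop}\label{prop:hcut}
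If $L$ has $k$ cut components, then $h(L)\geq2^k$.
\end{prop}

\begin{proof}
Let the cut components be $L_1,\dots,L_k$. For each $\epsilon\in\{\pm1\}^k$, choose $\psi_\epsilon$ with $\epsilon_i\psi_\epsilon(\mu_i)>0$ for $i\leq k$, attaining its maximum on $Q(L)$ at a single vertex $v_\epsilon$. Suppose that $v_\epsilon=v_{\epsilon'}$ and $\epsilon_i\neq\epsilon'_i$. Then some convex combination of $\psi_\epsilon$ and $\psi_{\epsilon'}$ vanishes on $\mu_i$ and is maximal only at $v_\epsilon$, contradicting Lemma \ref{lm:wall}. So $Q(L)$ has at least $2^k$ vertices, and Corollary \ref{cor:H} applies.
\end{proof}

Together with $\rk(L)\geq2^lh(L)$, this proves Proposition \ref{prop:cut}.

\subsection{Degenerate polytopes}

\begin{prop}\label{prop:annulus}
Suppose that $l\geq3$ and $\dim Q(L)<l$. Then there is a nonsplit link $L'$ with $l-1$ components such that $h(L)\geq2h(L')$.
\end{prop}

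\begin{proof}
The Thurston norm vanishes on a nonzero integral class. By Lemma \ref{lm:null}, there is an annulus $A\subseteq M$ joining essential curves on two different tori $T_i,T_j$. Let $\psi$ be dual to $A$, and put $p=|\psi(\mu_i)|$ and $q=|\psi(\mu_j)|$. The class $\psi$ vanishes on the other meridians and on $Q(L)$. Its range on $P(L)$ is therefore $[-\frac{p+q}2,\frac{p+q}2]$.

If $q=0$, then capping off $A$ with a meridian disk of $L_j$ gives a disk bounded by an essential curve on $T_i$. This curve must be the longitude, so $p=1$. After exchanging $i$ and $j$ if necessary, we thus have either $p=1$ or $p,q\geq2$.

Let $M'$ be $M$ cut along $A$. It is irreducible and is bounded by $l-1\geq2$ tori. Isotope $\partial A$ to meet the sutures minimally, and decompose along $A$ with either orientation. The sutures on the new torus are parallel to the core of $A$; there are two of them if $q>0$ and four if $q=0$. Both decompositions are therefore taut, and Proposition \ref{prop:face}(1) applies to them. The group $H_2(M')$ is freely generated by the $[T_k]$ with $k\neq i,j$. Consequently, for $\theta$ generic on a sublink,
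\begin{equation}\label{eq:indep}
\dim\HFL(L;\theta)_{\pm\psi}\ \text{ depends only on the }\theta_k\text{ with }k\neq i,j.
\end{equation}

\emph{Case 1: $p=1$.} The annulus gives an isotopy of $L_i$ into $T_j$, so $M'$ is the exterior of $L'=L\setminus L_i$. In particular $L'$ is nonsplit.

Let $\theta$ be generic either on $L$ or on $L'$. In both cases the $\theta_k$ with $k\neq i,j$ are algebraically independent, and $\theta_j\neq1$ because $l\geq3$. Write $\HFL(L;\theta)\cong G\otimes W_j$ by Lemma \ref{lm:factor}. The values of $\psi$ on Alexander gradings lie in $\frac{1+q}2+\ZZ$, and its values on $W_j$ are $\pm\frac q2$. Hence $G$ is supported on the two levels $\psi=\pm\frac12$. It follows that
\[
\dim\HFL(L;\theta)=\kappa\bigl(\dim\HFL(L;\theta)_\psi+\dim\HFL(L;\theta)_{-\psi}\bigr),
\]
where $\kappa=2$ if $q>0$ and $\kappa=1$ if $q=0$. By \eqref{eq:indep}, $r(L,L')=r(L,L)$. Proposition \ref{prop:three} with $S=L'$ now gives $r(L,L)\geq4r(L',L')$. This is the inequality $h(L)\geq2h(L')$.

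\emph{Case 2: $p,q\geq2$.} The union of $N(L_i)$, $N(L_j)$ and a neighborhood of $A$ is Seifert fibered over a disk with two exceptional fibers, and the core of $A$ is a regular fiber. This union is not a solid torus, so its complement $E\subseteq S^3$ is one. The meridian of $E$ meets the regular fiber exactly once. Otherwise $S^3$ would be a connected sum of two nontrivial lens spaces, or a Seifert fibered space with three exceptional fibers.

Re-embed $E$ as an unknotted solid torus so that the regular fiber becomes the meridian of the complementary solid torus. Then $M'\subseteq E$ becomes the exterior of a nonsplit link $L'$ with $l-1$ components, and all of its sutures are meridional. If $\theta$ is generic on $L$, its restriction to $H_2(M')$ is generic on $L'$. So Proposition \ref{prop:face}(1) gives
\[
\dim\HFL(L;\theta)_\psi=r(L',L')=2^{l-1}h(L').
\]
On the other hand, $\psi$ vanishes on the support of $\HH(L)$ and is nonconstant on exactly two of the $W_k$. The left side is therefore $2^{l-2}h(L)$, and $h(L)=2h(L')$.
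\end{proof}

\begin{prop}\label{prop:six}
If $2\leq l\leq6$, then $h(L)\geq2^{l-2}$. If $l\geq5$, then $h(L)\geq8$.
\end{prop}

\begin{proof}
We use induction on $l$. For $l=2$ the claim is $h(L)\geq1$, which holds by Corollary \ref{cor:H}. Let $l\geq3$. If $\dim Q(L)<l$, apply Proposition \ref{prop:annulus} and the induction hypothesis. Otherwise $Q(L)$ is centrally symmetric of dimension $l$, so it has at least $2l$ vertices and $h(L)\geq2l$. This proves everything except the bound $h(L)\geq16$ for $l=6$.

In that case write $\Delta_L=\sum\delta_at^a$, so that $\delta_{-a}=\delta_a$. The dimension of $\HH(L)$ in grading $a$ is at least $|\delta_a|$ and has the same parity as $\delta_a$. Since $\Delta_L$ vanishes to order at least $4$ at $(1,\dots,1)$, we have
\[
\sum_{\delta_a>0}|\delta_a|\,\psi(a)^2=\sum_{\delta_a<0}|\delta_a|\,\psi(a)^2\qquad\text{for all }\psi\in H^1(M;\RR).
\]
Thus the sets $\{a:\delta_a>0\}$ and $\{a:\delta_a<0\}$ span the same subspace, of dimension $d$ say. Both are symmetric, so each has at least $2d$ elements. At least $2(6-d)$ vertices of $Q(L)$ lie outside this subspace. At each of them $\delta_a=0$ while $\HH(L)$ is nonzero, so $\HH(L)$ has dimension at least $2$ there. Altogether $h(L)\geq4d+4(6-d)=24$.
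\end{proof}

Since $\rk(L)\geq2^lh(L)$, this proves Theorem \ref{thm:nonsplit}(1); the case of knots is trivial.

\section{Proof of Theorem \ref{thm:nonsplit}}\label{sec:nonsplit}

It remains to prove part (2). For $s\geq1$ and $k\geq0$, define $g(s,k)$ by
\[
g(s,0)=\min(2^{s-2},2),\qquad g(s,k)=g(s+1,k-1)+2g(s,k-1).
\]
The functions $2^{s-2}4^k$ and $2\cdot3^k$ satisfy the same recursion, so
\begin{equation}\label{eq:g}
g(s,k)\leq\min(2^{s-2}4^k,\ 2\cdot3^k).
\end{equation}

\begin{prop}\label{prop:induct}
Let $L$ be a nonsplit link with $l=s+k$ components, and let $S$ be a sublink with $s\geq1$ components. Then $r(L,S)\geq2^sg(s,k)$.
\end{prop}

\begin{proof}
We use induction on $k$. Let $k=0$. If $s=1$, the claim is that a knot has rank at least $1$. If $s\geq2$, then $r(L,L)=2^sh(L)$, and the claim follows from Proposition \ref{prop:six}.

Now let $k\geq1$. Suppose first that some component $L_i\not\subseteq S$ is not a cut component. The induction hypothesis applies to both $(L,S\cup L_i)$ and $(L\setminus L_i,S)$. By Proposition \ref{prop:three},
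\[
r(L,S)\geq\tfrac12\cdot2^{s+1}g(s+1,k-1)+2\cdot2^sg(s,k-1)=2^sg(s,k).
\]

Otherwise, all $k$ components outside $S$ are cut components. By \eqref{eq:semi} we have $r(L,S)\geq2^{s+k}h(L)$, so it suffices to show that $2^kh(L)\geq g(s,k)$. If $l\leq4$, Proposition \ref{prop:six} gives $2^kh(L)\geq2^{s-2}4^k$. If $l\geq5$, Propositions \ref{prop:hcut} and \ref{prop:six} give
\[
2^kh(L)\geq\max(4^k,\ 8\cdot2^k)\geq2\cdot3^k,
\]
where we use $4^k$ for $k\geq3$ and $8\cdot 2^k$ for $k\leq2$. In both cases \eqref{eq:g} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonsplit}(2)]
Unwinding the recursion gives
\[
g(1,k)=\sum_{j=0}^k\binom kj2^{k-j}g(1+j,0)=2\cdot3^k-\tfrac32\cdot2^k-k\,2^{k-1}.
\]
Apply Proposition \ref{prop:induct} with $S$ a single component. It yields
\[
\rk(L)\geq2g(1,l-1)=4\cdot3^{l-1}-(l+2)2^{l-1}.
\]
This exceeds $3^l$ exactly when $(3/2)^{l-1}>l+2$, which holds for $l\geq7$.
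\end{proof}

\section{Classification of links of small rank}\label{sec:class}

By Theorem \ref{thm:nonsplit}, a nonsplit link with at least four components has $\rho\geq8$. In view of Theorem \ref{thm:known}, only the case of three components is missing.

\begin{prop}\label{prop:threecomp}
A nonsplit three-component link with $\rho<5$ is $H\# H$, with $\rho=4$, or $T(3,\pm3)$, with $\rho=9/2$.
\end{prop}

\begin{proof}
The value for $H\# H$ follows from Theorem \ref{thm:basic}, and $\rk T(3,3)=18$ by \cite{Lic,GH}.

Suppose that $L$ is nonsplit with three components and $\rk(L)<20$. Then $h(L)=2$ by Corollary \ref{cor:H} and Proposition \ref{prop:six}. The two generators of $\HH(L)$ have opposite parity, because $\Delta_L(1,1,1)=0$. They lie at the ends of the possibly degenerate segment $Q(L)=[-v,v]$. Writing $2v=(n_1,n_2,n_3)$, we obtain
\[
\Delta_L\doteq t_1^{n_1}t_2^{n_2}t_3^{n_3}-1,\qquad x(\psi)=\Bigl|\sum n_i\psi(\mu_i)\Bigr| .
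\]
Recall that a surface dual to $\mu_i^*$ has boundary class $\lambda_i-\sum_{j\neq i}\ell_{ij}\mu_j$.

Suppose that some $n_i$ vanishes, so that $x(\mu_i^*)=0$. By Lemma \ref{lm:null}, an annulus in $M$ joins $\lambda_i$ to a meridian of another component. Hence $L=(L\setminus L_i)\# H$. The link $L\setminus L_i$ is nonsplit and has $\rho<5/2$. It is therefore $H$ by Theorem \ref{thm:known}, and $L=H\# H$.

Now suppose that all $n_i$ are nonzero. Comparing linear terms at $(1,1)$ in the Torres formula gives
\begin{equation}\label{eq:torres}
(n_1,n_2)=\pm\ell_{12}\,(\ell_{13},\ell_{23}),
\end{equation}
and similarly for the other pairs of indices. So all linking numbers are nonzero. Put $L_{ij}=L_i\cup L_j$. The Euler characteristic of $\HH(L_{ij})$ shows that $h(L_{ij})\geq|\ell_{ij}|$. Three applications of Proposition \ref{prop:three} give
\begin{align*}
\rk(L)&\geq\tfrac12r(L,L_{12})+2r(L_{13},L_1)\\
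&\geq\tfrac14r(L,L)+r(L_{12},L_{12})+r(L_{13},L_{13})+4\rk(L_1)\\
&\geq4\bigl(1+|\ell_{12}|+|\ell_{13}|+\rk(L_1)\bigr).
\end{align*}
As $\rk(L)<20$, the component $L_1$ is unknotted and $|\ell_{12}|=|\ell_{13}|=1$. By symmetry $|\ell_{23}|=1$ as well. After changing orientations and possibly mirroring, all three linking numbers are $+1$. Then $n_1=n_2=n_3$ by \eqref{eq:torres}.

The class $\mu_1^*-\mu_2^*$ now has norm zero. Its boundary class is $(\lambda_1+\mu_1)-(\lambda_2+\mu_2)$, which has no term on $T_3$. By Lemma \ref{lm:null}, it is dual to a single annulus. This annulus exhibits $L_2$ as the $+1$-framed push-off of $L_1$ in the complement of $L_3$. The same argument for $\mu_1^*-\mu_3^*$ shows that $L_3$ is a $+1$-framed push-off of the unknot $L_1$, so $L_{13}$ is the positive Hopf link. Adding the $+1$-framed push-off of one of its components produces $T(3,3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
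Write $L$ as a split union of nonsplit links. Then $\rho(L)$ is the product of the values of $\rho$ on the factors, each of which is at least $1$. If $\rho(L)<5$, then by Theorems \ref{thm:nonsplit} and \ref{thm:known} and Proposition \ref{prop:threecomp}, every factor other than an unknot is one of
\[
H,\quad T(2,\pm3),\quad T(2,\pm4),\quad H\# H,\quad T(3,\pm3).
\]
Their values of $\rho$ are $2$, $3$, $4$, $4$ and $9/2$. The only product of two or more of these numbers below $5$ is $2\cdot2$, which gives $H\sqcup H$. Finally, the figure-eight knot has $\rho=5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L'$ be a nonsplit link with $n$ components, other than the unknot. We claim that $\rho(L')\geq2^{\lceil n/2\rceil}$, with equality exactly for $H$ and $H\# H$. For $n\leq3$ this follows from Theorem \ref{thm:known} and Proposition \ref{prop:threecomp}. For $4\leq n\leq6$, Theorem \ref{thm:nonsplit} gives $\rho(L')\geq2^{n-1}>2^{\lceil n/2\rceil}$. For $n\geq7$ it gives
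\[
\rho(L')>2\,(3/2)^n>2\cdot2^{n/2}>2^{\lceil n/2\rceil}.
\]

Now let the nonsplit factors of $L$ other than unknots have $n_1,\dots,n_p$ components, so that $\sum n_j=m$. Then
\[
\rho(L)\geq2^{\sum\lceil n_j/2\rceil}\geq2^{\lceil m/2\rceil}.
\]
The first inequality is an equality exactly when every such factor is $H$ or $H\# H$. The second is an equality exactly when at most one $n_j$ is odd.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
By Theorem \ref{thm:main}, a link with $\rho\leq C$ has at most $2\log_2C$ nontrivial components. Deleting its trivial components shows that $\rho$ has bounded denominator, so only finitely many values $\rho\leq C$ occur. All of the values, of which there are infinitely many, can therefore be listed as $\rho_1<\rho_2<\cdots$. By adding trivial components, each of $\rho_1,\dots,\rho_k$ is realized by an $l$-component link once $l$ is large enough.
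\end{proof}

\section{The optimal bound for nonsplit links}\label{sec:question}

For $l\geq7$, Theorem \ref{thm:nonsplit} places the smallest rank of a nonsplit $l$-component link between $3^l$ and $4^{l-1}$. We do not know its exact value.

\begin{question}
Does every nonsplit $l$-component link satisfy $\rk(L)\geq4^{l-1}$, with equality only for iterated connected sums of Hopf links?
\end{question}

An affirmative answer would parallel the theorem of Xie and Zhang \cite{XZ} on links with Khovanov homology of minimal rank. We have proved the inequality for $l\leq6$, and the statement about equality for $l\leq3$.

The inequality also holds in two situations with $l$ arbitrary. If all but at most two components are cut components, it follows from Proposition \ref{prop:cut}. If $L$ has nonzero determinant, then $|\Delta_L(-1,\dots,-1)|$ is nonzero, and it is divisible by $2^{l-2}$ because $\Delta_L\in I^{l-2}$. So $h(L)\geq2^{l-2}$ in that case.

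In general it would suffice to prove that $h(L)\geq2^{l-2}$ for every nonsplit link with $l\geq2$. By Proposition \ref{prop:annulus}, a counterexample to this with the fewest components would have nondegenerate Thurston norm.

\end{document}
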